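\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Unbounded DiPerna-Lions commutators from two shears]
{Unbounded DiPerna-Lions commutators from two explicit shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Franchi and Johansson that DiPerna-Lions commutators can be unbounded in $L^1$ for Osgood-Sobolev vector fields.
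The only building block is a sum of two explicit shears, which reconnects one family of stripes into another.
The commutator is bounded from below by running this flow back and forth and recording the energy of the mollified solution.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the transport equation on $\T^2=\R^2/\Z^2$,
\begin{equation}\label{eq:TE}\tag{TE}
\partial_t\rho+b\cdot\nabla\rho=0,
\end{equation}
with $b$ bounded and divergence-free.
We call $(b,\rho)$ a \emph{solution} on a compact time interval if $\rho$ is bounded, continuous in time with values in $L^1$, and satisfies $\partial_t\rho+\dv(b\rho)=0$ in distributions.
Solutions can be rescaled in time, reversed (changing the sign of $b$), and concatenated when the densities agree at the junction.

\subsection{The DiPerna--Lions scheme}
Fix a radial $\varphi\in C_c^\infty(B_1)$ of integral one, and write $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$ and $\rho_\eps=\rho*\varphi_\eps$.
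Mollifying \eqref{eq:TE} gives
\begin{equation}\label{eq:mollified}
\partial_t\rho_\eps+b\cdot\nabla\rho_\eps=-R_\eps(b,\rho),
\end{equation}
where
\[
R_\eps(b,\rho)(x)=\int_{B_1}\rho(x+\eps h)\,\frac{b(x)-b(x+\eps h)}{\eps}\cdot\nabla\varphi(h)\,dh .
\]
For Sobolev $b$ this commutator tends to zero in $L^1_{t,x}$, and DiPerna and Lions \cite{DL89} deduced from this that bounded solutions are renormalised and unique.

\subsection{The Osgood regime}
A modulus of continuity is a continuous, increasing, concave function $\omega\colon[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.
It is Osgood if $\int_0^1ds/\omega(s)=\infty$.
The seminorm $\|v\|_{\dot M^{\omega,p}}$ is the infimum of $\|g\|_{L^p}$ over all $g$ such that
\[
|v(x)-v(y)|\le\big(g(x)+g(y)\big)\,\omega(\dist(x,y))\qquad\text{for all }x,y\in\T^2,
\]
where $\dist$ is the distance on $\T^2$.
De Philippis and Franchi \cite{DF26} proved uniqueness and renormalisation for $b\in L^1_t\dot M^{\omega,p}_x$, with $1<p<\infty$ and $\omega$ Osgood and mildly non-degenerate.
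Their argument does not require $R_\eps$ to vanish.

\subsection{Unbounded commutators}
Franchi and Johansson showed that $R_\eps$ need not even stay bounded in this class.
We give a new proof of their result \cite[Theorem 1.1]{FJ26}.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and let $\omega$ be an Osgood modulus of continuity with
\begin{equation}\label{eq:hyp}
\lim_{r\to\infty}\frac{2^r\omega(2^{-r})}{G(r)^{p-1}}=\infty,
\qquad\text{where }G(r)=\int_{2^{-r}}^1\frac{ds}{\omega(s)}.
\end{equation}
There is a solution $(b,\rho)$ of \eqref{eq:TE} on $[0,2]\times\T^2$ with
\[
b\in L^\infty\big([0,2];\dot M^{\omega,p}\cap L^\infty(\T^2;\R^2)\big),\qquad \dv b=0,
\]
\[
\rho\in C([0,2];L^1(\T^2)),\qquad \rho(t,x)\in\{0,1\},\qquad \rho(0,\cdot)\in\operatorname{BV}(\T^2),
\]
such that, for every $T\in(0,2]$,
\begin{equation}\label{eq:conclusion}
\limsup_{\eps\downarrow0}\int_0^T\|R_\eps(b_t,\rho_t)\|_{L^1(\T^2)}\,dt=\infty .
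\end{equation}
The solution does not depend on $\varphi$.
\end{thm}

The statement in \cite{FJ26} is the case $T=2$, for a fixed $\varphi$.
The other two theorems of that paper, on regularity and mixing rates, are not discussed here.

The proof in \cite{FJ26} uses two vector fields.
The first is the pinching flow of Alberti, Crippa and Mazzucato, which splits a disk into four and is imported from \cite[Sections 4--5]{ACM19a}.
The second is a stationary field designed to have a large commutator.
We need neither of them, because of the following two observations.

First, as $\tau$ goes from $-1$ to $1$, the set
\[
\{\cos\alpha\cos\beta+\tau\sin\alpha\sin\beta>0\}
\]
passes from one family of stripes, through a checkerboard, to a transverse family.
This motion is generated by a sum of two shears given in closed form (Lemma~\ref{lem:shears}).
After linear changes of variables, it halves the width of vertical stripes at a finite cost in $W^{1,p}$.

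Second, halving stripes of width comparable to $\eps$ changes $\|\rho_\eps\|_{L^2}^2$ by a fixed fraction of the area they occupy, and only the commutator can account for this change.
We therefore refine stripes down to scale $2^{-k}$ in a square of area $1/k$, and then do and undo one more halving, $nk$ times in all.
This contributes a multiple of $n$ to the integral in \eqref{eq:conclusion}.
By \eqref{eq:hyp}, the time it takes tends to zero as $k\to\infty$.

Apart from elementary calculus, the proof uses only the two classical facts about the maximal function recalled in Subsection~\ref{subsec:spaces}.

\subsection{Connections to previous literature}
\begin{itemize}
\item \textbf{The original proof.}
From \cite{FJ26} we keep the plan of mixing self-similarly in small disjoint squares, at the speed allowed by $\omega$.
We also keep the interpolation estimate of Lemma~\ref{lem:interp}, which we reprove.
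Gluing rescaled mixers in shrinking cubes goes back to \cite{ACM19b}.
\item \textbf{Self-similar mixing.}
Refining stripes and checkerboards by discontinuous fields is classical \cite{Bre03,Dep03}.
The idea that a $W^{1,p}$ field with $p<\infty$ can pinch a set, and so mix exactly self-similarly, is due to \cite{ACM19a}.
A different Sobolev mixer, made of cellular flows, is given in \cite{YZ17}.
We are not aware of an earlier appearance of formula \eqref{eq:U}.
\item \textbf{Commutators and energy flux.}
The energy balance behind Lemma~\ref{lem:energy} is standard.
It is used to prove conservation of energy in \cite{CET94,DF26}, and we use it in the opposite direction.
For the size of $R_\eps$ when $b$ is Sobolev, see \cite{HS24,BCDJ26}.
\end{itemize}

\section{Preliminaries}
Throughout, $1<p<\infty$ is fixed, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on $p$.
We write $\nabla^\perp=(-\partial_2,\partial_1)$.

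\subsection{Two standard estimates}\label{subsec:spaces}
The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\T^2)$.
Moreover, for a universal constant $C_0$, every smooth $v$ on $\T^2$ satisfies (see \cite{Haj96})
\[
|v(x)-v(y)|\le C_0\,\dist(x,y)\big(M|\nabla v|(x)+M|\nabla v|(y)\big)\qquad\text{for all }x,y.
\]

\begin{lem}\label{lem:interp}
For every smooth $v\colon\T^2\to\R^2$ and every $r>0$,
\[
\|v\|_{\dot M^{\omega,p}}\lesssim\frac{\|v\|_{L^p}+r\|\nabla v\|_{L^p}}{\omega(r)}.
\]
\end{lem}

\begin{proof}
With $g=|v|+C_0rM|\nabla v|$ we have $|v(x)-v(y)|\le(g(x)+g(y))\min\{1,\dist(x,y)/r\}$.
Since $\omega$ is concave and increasing, $\min\{1,s/r\}\le\omega(s)/\omega(r)$.
\end{proof}

\begin{lem}\label{lem:energy}
If $(b,\rho)$ is a solution on $[t_0,t_1]$ with $0\le\rho\le1$, then
\[
\Big|\|\rho_\eps(t_1)\|_{L^2}^2-\|\rho_\eps(t_0)\|_{L^2}^2\Big|
\le2\|\varphi\|_{L^1}\int_{t_0}^{t_1}\|R_\eps(b_t,\rho_t)\|_{L^1}\,dt .
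\]
\end{lem}

\begin{proof}
The function $\rho_\eps$ is Lipschitz in $(t,x)$ and bounded by $\|\varphi\|_{L^1}$.
Multiply \eqref{eq:mollified} by $2\rho_\eps$ and integrate, using $\dv b=0$.
\end{proof}

\subsection{Mixing vector fields}
For $(\alpha,\beta)\in\R^2$ and $\tau\in[-1,1]$, let
\[
f_\tau(\alpha,\beta)=\cos\alpha\cos\beta+\tau\sin\alpha\sin\beta,
\]
so that $f_{-1}=\cos(\alpha+\beta)$ and $f_1=\cos(\alpha-\beta)$.
For $\tau\ne0$, define the divergence-free field
\begin{equation}\label{eq:U}
u_\tau(\alpha,\beta)=\big(U_\tau(\beta),U_\tau(\alpha)\big),
\qquad
U_\tau(s)=\frac1{1+|\tau|}\,\frac{\sin s\cos s}{\cos^2s+|\tau|\sin^2s}.
\end{equation}
We regard $\tau$ as time.
On each of the intervals $[-1,0)$ and $(0,1]$, the field $u$ is smooth and has a classical area-preserving flow.

\begin{lem}\label{lem:shears}
On each of these intervals, the flow of $u$ preserves the sign of $f_\tau$ and leaves invariant every line $\alpha\pm\beta=\pi q$ with $q\in\Z$. Moreover,
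\begin{equation}\label{eq:Ubound}
\|U_\tau\|_{L^\infty}+\|U_\tau'\|_{L^p(0,\pi)}\lesssim|\tau|^{-1+\frac1{2p}}.
\end{equation}
\end{lem}

\begin{proof}
The function $U_\tau$ is odd and $\pi$-periodic.
Hence $u_\tau\cdot(1,\pm1)=U_\tau(\beta)\pm U_\tau(\alpha)$ vanishes on the line $\alpha\pm\beta=\pi q$, which is therefore invariant.

For the sign, it suffices to show that the space-time set $\{f=0\}$ is invariant.
Its points with $\sin\alpha\sin\beta=0$ satisfy $\sin\alpha=\cos\beta=0$ or $\cos\alpha=\sin\beta=0$.
These are zeros of both $u_\tau$ and $f_\tau$ for every $\tau$, so they lie on constant trajectories contained in $\{f=0\}$.
Near any other point, $\{f=0\}$ is the smooth surface $\{XY+\tau=0\}$, where $X=\cot\alpha$ and $Y=\cot\beta$.
We have $\partial_\alpha X=-(1+X^2)$ and $(1+|\tau|)U_\tau(\alpha)=X/(X^2+|\tau|)$, and likewise for $Y$. Thus
\[
(\partial_\tau+u_\tau\cdot\nabla)(XY+\tau)
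=1-\frac1{1+|\tau|}\left[\frac{(1+X^2)Y^2}{Y^2+|\tau|}+\frac{(1+Y^2)X^2}{X^2+|\tau|}\right].
\]
On the surface, $|\tau|=|X||Y|\neq0$, so the bracket equals
\[
\frac{(1+X^2)|Y|+(1+Y^2)|X|}{|X|+|Y|}=1+|X||Y|=1+|\tau|.
\]
Hence $\partial_\tau+u_\tau\cdot\nabla$ is tangent to the surface, and invariance follows.

Finally, set $D=\cos^2s+|\tau|\sin^2s$.
Then $D\ge2|\tau|^{1/2}|\sin s\cos s|$, so $|U_\tau|\le|\tau|^{-1/2}\le|\tau|^{-1+1/(2p)}$.
Differentiating gives
\[
|U_\tau'|=\frac{\big|\cos^2s-|\tau|\sin^2s\big|}{(1+|\tau|)D^2}\le\frac1D .
\]
Since $D\ge|\tau|$ and $\int_0^\pi ds/D=\pi|\tau|^{-1/2}$, we obtain $\int_0^\pi|U_\tau'|^p\,ds\le\pi|\tau|^{1/2-p}$.
\end{proof}

The right-hand side of \eqref{eq:Ubound} is integrable in $\tau$, so a change of time will make the norms bounded.
For integers $j\ge0$, we denote the vertical stripes of period $2^{-j}$ by
\[
\sigma_j(x)=\one_{\{\cos(2\pi2^jx_1)>0\}}.
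\]

\begin{prop}\label{prop:halving}
There are functions $\psi\colon[0,1]\times\R^2\to\R$ and $\theta\colon[0,1]\times\R^2\to\{0,1\}$, both $\Z^2$-periodic in $x$, such that:
\begin{enumerate}
\item $\psi$ is smooth in $(t,x)$ away from three times, at which it is zero, and
\[
\|\psi(t)\|_{L^\infty}+\|\nabla\psi(t)\|_{L^\infty}+\|\nabla^2\psi(t)\|_{L^p(\T^2)}\lesssim1\qquad\text{for all }t;
\]
\item $\theta(0)=\sigma_0$ and $\theta(1)=\sigma_1$;
\item for every axis-parallel square $Q$ with vertices in $\Z^2$, the pair $(\nabla^\perp\psi,\one_Q\theta)$ is a solution on $[0,1]\times\R^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The primitive $V_\tau(s)=\int_0^sU_\tau$ is $\pi$-periodic and bounded by $\pi\|U_\tau\|_{L^\infty}$, and $u_\tau=\nabla^\perp\big(V_\tau(\alpha)-V_\tau(\beta)\big)$.
For $\lambda\in\{1,2\}$ and $t\in[-1,1]$, substitute
\[
(\alpha,\beta)=Lx:=\pi(\lambda x_1+x_2,\ \lambda x_1-x_2),\qquad\tau=\tau(t):=t|t|^{2p-1},
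\]
and set
\[
\psi^\lambda(t,x)=\frac{\tau'(t)}{\det L}\big(V_\tau(\alpha)-V_\tau(\beta)\big),
\qquad
\theta^\lambda(t,x)=\one_{\{f_\tau(\alpha,\beta)>0\}},
\]
with $\psi^\lambda(0,\cdot)=0$. Both functions are $\Z^2$-periodic in $x$.
Since $\tau'(t)=2p|\tau|^{1-1/(2p)}$, estimate \eqref{eq:Ubound} gives the bound in (1) for $\psi^\lambda$.

The field $\nabla^\perp\psi^\lambda=\tau'(t)L^{-1}u_\tau(Lx)$ is $u$ written in the new variables, and
\[
\alpha+\beta=2\pi\lambda x_1,\qquad\alpha-\beta=2\pi x_2 .
\]
By Lemma~\ref{lem:shears}, for $t<0$ and for $t>0$ its flow preserves $Q$ and transports $\theta^\lambda$.
Each $f_\tau$ vanishes only on a null set, so $t\mapsto\one_Q\theta^\lambda(t)$ is continuous in $L^1$, including at $t=0$.
As the field is bounded, $(\nabla^\perp\psi^\lambda,\one_Q\theta^\lambda)$ is a solution on all of $[-1,1]$.

The density $\theta^\lambda$ starts from the vertical stripes $\{\cos(2\pi\lambda x_1)>0\}$.
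It ends at the horizontal stripes $\{\cos(2\pi x_2)>0\}$, which do not depend on $\lambda$.
To conclude, run $\lambda=1$ forward, then $\lambda=2$ backward, and rescale time to $[0,1]$, setting $\psi=0$ at the junction.
\end{proof}

\section{Non-convergence of commutators}

\subsection{Building blocks}
For integers $j\ge m\ge3$, define
\[
Q_m=2^{-m}(2,3)^2,\qquad
\widehat Q_m=2^{-m}\big(\tfrac74,\tfrac72\big)^2,\qquad
T_{m,j}=2^{-j}+2^{-2m/p}a_j,
\]
where $a_j=2^{-j}/\omega(2^{-j})$.
The squares $\widehat Q_m\supset Q_m$ are pairwise disjoint and lie in $(0,\frac12)^2$, so we may view them in $\T^2$.

\begin{lem}\label{lem:move}
For $j\ge m\ge3$ there is a solution $(b,\rho)$ on $[0,T_{m,j}]\times\T^2$ such that:
\begin{enumerate}
\item $b$ vanishes outside $\widehat Q_m$, and $\|b_t\|_{L^\infty}+\|b_t\|_{\dot M^{\omega,p}}\lesssim1$ for all $t$;
\item $\rho$ takes values in $\{0,1\}$, vanishes outside $Q_m$, and goes from $\one_{Q_m}\sigma_j$ to $\one_{Q_m}\sigma_{j+1}$.
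\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=2^{-m}$ and $r=2^{-j}\le\ell$.
Fix once and for all $\chi\in C_c^\infty\big((\frac74,\frac72)^2\big)$ equal to $1$ on $[2,3]^2$.
With $\psi,\theta$ from Proposition~\ref{prop:halving}, set
\[
v(t,x)=\nabla^\perp\big[r^2\chi(x/\ell)\,\psi(t,x/r)\big],\qquad
\eta(t,x)=\one_{Q_m}(x)\,\theta(t,x/r).
\]
The square $Q_m/r$ has integer vertices.
On $Q_m$ we have $v=r(\nabla^\perp\psi)(t,x/r)$, and outside $Q_m$ the density $\eta$ vanishes.
Hence $(v,\eta)$ is a solution on $[0,1]$, with the required initial and final densities.

The Leibniz rule and $r\le\ell$ give $|v|\lesssim r$ and $|\nabla v|\lesssim1+|\nabla^2\psi|(t,x/r)$.
The support of $v$ lies in $(\ell,4\ell)^2$, which is tiled by period cells of $\psi(t,\cdot/r)$.
Therefore $\|v_t\|_{L^p}+r\|\nabla v_t\|_{L^p}\lesssim r\ell^{2/p}$, and Lemma~\ref{lem:interp} yields
\[
\|v_t\|_{L^\infty}+\|v_t\|_{\dot M^{\omega,p}}\lesssim r+\ell^{2/p}\frac r{\omega(r)}=T_{m,j}.
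\]
Take $b(t)=T_{m,j}^{-1}\,v(t/T_{m,j})$ and $\rho(t)=\eta(t/T_{m,j})$.
\end{proof}

We call this solution the \emph{$(m,j)$-move}.
The next lemma measures the energy that it exchanges across the scale of the stripes.

\begin{lem}\label{lem:drop}
There are $\delta,c,J>0$, depending only on $\varphi$, with the following property.
Let $m\geq3$ and $k\ge m+J$ be integers, and let $\eps=\delta2^{-k}$.
If $\rho^0,\rho^1\colon\T^2\to[0,1]$ agree outside $Q_m$ and are equal in $Q_m$ to $\sigma_k$ and $\sigma_{k+1}$ respectively, then
\[
\|\rho^0_\eps\|_{L^2}^2-\|\rho^1_\eps\|_{L^2}^2\ge c\,4^{-m}.
\]
\end{lem}

\begin{proof}
Let $e(\delta)=\|\sigma_0*\varphi_\delta\|_{L^2(\T^2)}^2$.
By Parseval's identity, $\sigma_0*\varphi_\delta$ converges in $L^2$ to $\sigma_0$ as $\delta\to0$, and to the mean $\frac12$ as $\delta\to\infty$.
So $e$ has limits $\frac12$ and $\frac14$ at $0$ and $\infty$, and we can fix $\delta$ with $\kappa:=e(\delta)-e(2\delta)>0$.

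Let $\ell=2^{-m}$, and take $J$ large enough that $\eps\le\ell/2$.
At points farther than $\eps$ from $\partial Q_m$,
\[
(\rho^0_\eps)^2-(\rho^1_\eps)^2=\one_{Q_m}\big[(\sigma_k*\varphi_\eps)^2-(\sigma_{k+1}*\varphi_\eps)^2\big].
\]
By scaling and periodicity, the right-hand side has integral $\kappa\ell^2$ over $\T^2$.
The remaining points have measure at most $8\ell\eps\le8\delta2^{-J}\ell^2$, and both sides are bounded in absolute value by $\|\varphi\|_{L^1}^2$.
The claim follows with $c=\kappa/2$ once $J$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By concavity, $s/\omega(s)$ is nondecreasing, so $G(k)\ge a_k\int_{2^{-k}}^1ds/s=ka_k\log2$.
Assumption \eqref{eq:hyp} says that $a_kG(k)^{p-1}\to0$, and hence $k^{p-1}a_k^p\to0$.
Taking $p$-th roots and then summing, we get
\begin{equation}\label{eq:small}
a_k=o\big(k^{1/p-1}\big),\qquad\sum_{j<k}a_j=o\big(k^{1/p}\big).
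\end{equation}

Given $n\ge1$ and $m\ge3$, put $k=4^m$ and concatenate the following moves, starting from $\one_{Q_m}\sigma_m$:
\begin{enumerate}
\item[(a)] the $(m,j)$-moves for $j=m,\dots,k-1$, which lead to $\one_{Q_m}\sigma_k$;
\item[(b)] $nk$ copies of the $(m,k)$-move, run alternately forward and backward.
\end{enumerate}
Since $2^{-2m/p}=k^{-1/p}$, the total duration is at most
\[
2^{1-m}+k^{-1/p}\sum_{j<k}a_j+nk2^{-k}+nk^{1-1/p}a_k .
\]
For fixed $n$, this tends to $0$ as $m\to\infty$ by \eqref{eq:small}.
Choose $3\le m_1<m_2<\cdots$ so that the duration for $(n,m_n)$ is less than $2^{-n}$, and write $k_n=4^{m_n}$.
Let $(b^n,\rho^n)$ be the solution on $[0,2]$ that performs these moves starting at time $2^{-n}$, with $b^n=0$ before and after them. Define
\[
b=\sum_{n\ge1}b^n,\qquad\rho=\sum_{n\ge1}\rho^n .
\]

The intervals $[2^{-n},2^{1-n})$ are disjoint, so at each time at most one $b^n$ is nonzero.
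Thus $b$ is divergence-free and uniformly bounded in $\dot M^{\omega,p}\cap L^\infty$.
It is measurable, being smooth away from a closed countable set of times.
The squares $\widehat Q_{m_n}$ are disjoint, so $\rho$ takes values in $\{0,1\}$ and $b\rho=\sum_nb^n\rho^n$.
Since $\|\rho^n(t)\|_{L^1}\le4^{-m_n}$, the series for $\rho$ converges in $C([0,2];L^1)$, and $(b,\rho)$ is a solution.
Each $\rho^n(0)$ is the indicator of two rectangles of total perimeter $5\cdot2^{-m_n}$, so $\rho(0)\in\operatorname{BV}(\T^2)$.
The mollifier has played no role in this construction.

Now let $\delta,c,J$ be given by Lemma~\ref{lem:drop}, set $\eps_n=\delta2^{-k_n}$, and take $n$ so large that $k_n\ge m_n+J$ and $2^{1-n}\le T$.
During each of the $nk_n$ moves of type (b), $\rho$ switches between $\sigma_{k_n}$ and $\sigma_{k_n+1}$ in $Q_{m_n}$ and is unchanged elsewhere.
Applying Lemmas~\ref{lem:energy} and~\ref{lem:drop} to each of these moves and adding up, we find
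\[
2\|\varphi\|_{L^1}\int_0^T\|R_{\eps_n}(b_t,\rho_t)\|_{L^1}\,dt\ \ge\ nk_n\cdot c\,4^{-m_n}=cn .
\]
Since $\eps_n\downarrow0$, this proves \eqref{eq:conclusion}.
\end{proof}

\begin{rem}
The proof does not use the Osgood condition, and it uses \eqref{eq:hyp} only through \eqref{eq:small}.
Conversely, \eqref{eq:small} implies \eqref{eq:hyp}, because for $r\in[k,k+1]$ we have $2^{-r}/\omega(2^{-r})\le a_k$ and $G(r)\le\sum_{j\le k}a_j$.
Hence \eqref{eq:hyp} is equivalent to the more explicit condition
\[
\lim_{s\downarrow0}\frac{\omega(s)}{s\,|\log s|^{1-1/p}}=\infty .
\]
\end{rem}

\begin{thebibliography}{ACM19b}

\bibitem[ACM19a]{ACM19a}
G. Alberti, G. Crippa and A. L. Mazzucato.
Exponential self-similar mixing by incompressible flows.
J. Amer. Math. Soc. 32 (2019), 445--490.

\bibitem[ACM19b]{ACM19b}
G. Alberti, G. Crippa and A. L. Mazzucato.
Loss of regularity for the continuity equation with non-Lipschitz velocity field.
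Ann. PDE 5 (2019), Paper No. 9.

\bibitem[Bre03]{Bre03}
A. Bressan.
A lemma and a conjecture on the cost of rearrangements.
Rend. Sem. Mat. Univ. Padova 110 (2003), 97--102.

\bibitem[BCDJ26]{BCDJ26}
E. Bru\'e, M. Colombo, G. De Philippis and C. J. P. Johansson.
Regularity estimates in transport equations via heat flow and quantitative differentiation.
arXiv:2607.13751 (2026).

\bibitem[CET94]{CET94}
P. Constantin, W. E and E. S. Titi.
Onsager's conjecture on the energy conservation for solutions of Euler's equation.
Comm. Math. Phys. 165 (1994), 207--209.

\bibitem[DF26]{DF26}
G. De Philippis and L. Franchi.
Osgood meets Ambrosio-DiPerna-Lions.
arXiv:2607.28118 (2026).

\bibitem[Dep03]{Dep03}
N. Depauw.
Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan.
C. R. Math. Acad. Sci. Paris 337 (2003), 249--252.

\bibitem[DL89]{DL89}
R. J. DiPerna and P.-L. Lions.
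Ordinary differential equations, transport theory and Sobolev spaces.
Invent. Math. 98 (1989), 511--547.

\bibitem[FJ26]{FJ26}
L. Franchi and C. J. P. Johansson.
Unbounded DiPerna-Lions commutators for Osgood-Sobolev vector fields.
arXiv:2611.34906 (2026).

\bibitem[Haj96]{Haj96}
P. Haj\l{}asz.
Sobolev spaces on an arbitrary metric space.
Potential Anal. 5 (1996), 403--415.

\bibitem[HS24]{HS24}
L. Huysmans and A. R. Said.
A unified approach to mixing and regularity for passive scalar transport by Sobolev vector fields.
arXiv:2402.11642 (2024).

\bibitem[YZ17]{YZ17}
Y. Yao and A. Zlato\v{s}.
Mixing and un-mixing by incompressible flows.
J. Eur. Math. Soc. 19 (2017), 1911--1948.

\end{thebibliography}

\end{document}
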